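\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Porosity of Julia sets]{Porosity of Julia sets of rational maps with rotation domains}
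\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Julia set of a rational map with a Siegel disk or a Herman ring of unbounded type is never porous. Conversely, a nowhere dense Julia set is porous, and hence has dimension less than two, if its recurrent critical points lie on boundaries of rotation domains of bounded type. This extends McMullen's theorem on quadratic Siegel polynomials and shows that its arithmetic condition is sharp in every degree. Neither puzzles nor renormalization are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Porosity is a scale-invariant way of saying that a Julia set is thin. A compact set $J\subset\C$ is \emph{porous} if there is $\kappa>0$ such that every disk of radius $r\leqslant1$ centered on $J$ contains a disk of radius $\kappa r$ disjoint from $J$. This holds if and only if the Assouad dimension $\dim_A J$ is less than two \cite[Theorem 5.2]{Luu98}, and then the Hausdorff and box dimensions are less than two as well. Parabolic Julia sets are porous \cite{Gey99}. More generally, Przytycki and Urba\'nski proved that a nowhere dense Julia set is porous if it contains no recurrent critical point \cite{PU01}. On the other hand, a Cremer point forces $\dim_AJ=2$ \cite{FS22}.

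A \emph{rotation domain}, that is, a periodic Siegel disk or Herman ring, is always accompanied by a recurrent critical point \cite{Man93}, so it is not covered by \cite{PU01}. McMullen proved that the Julia set of $e^{2\pi\ii\theta}z+z^2$ is porous when $\theta$ is of bounded type \cite{McM98}. Fagella and Henriksen carried his results on the local geometry over to a family of cubic Herman rings \cite{FH17}. Lim extended his method to rational maps which are geometrically finite away from bounded type rotation domains, and proved that their Julia sets have zero area \cite{Lim23}. For rotation numbers of unbounded type, quadratic Siegel Julia sets may have zero area \cite{PZ04} or positive area \cite{BC12} (see also \cite{QQ26}). Fraser and Stuart left open the problem of the Assouad dimension of a Julia set with a Siegel disk or a Herman ring \cite[\S3]{FS22}.

There are two difficulties in the general case. Other critical orbits may accumulate on the boundary of the rotation domain, so that the hyperbolic metric outside the postcritical set is of little use. Moreover, for unbounded type there is no real model to supply geometric bounds on that boundary.

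\subsection{Main results}

Recall that an irrational number $\theta$ is of \emph{bounded type} if $\inf_{q\geqslant1}q\|q\theta\|>0$, where $\|\cdot\|$ is the distance to $\Z$. Otherwise it is of \emph{unbounded type}. We use the same words for a rotation domain with rotation number $\theta$. Julia sets other than $\EC$ are placed in $\C$ by a M\"obius conjugacy, which does not affect porosity.

\begin{mainthm}
Let $f$ be a rational map of degree at least two with $J(f)\neq\EC$.
\begin{enumerate}
\item[(a)] If $f$ has a rotation domain of unbounded type, then $J(f)$ is not porous. Thus $\dim_AJ(f)=2$.
\item[(b)] If every recurrent critical point in $J(f)$ lies on the boundary of a rotation domain of bounded type, then $J(f)$ is porous. Thus its Assouad, box and Hausdorff dimensions are less than two.
\end{enumerate}
In particular, if every recurrent critical point in $J(f)$ lies on the boundary of a rotation domain, then $J(f)$ is porous if and only if all rotation domains of $f$ are of bounded type.
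\end{mainthm}

Part (a) assumes nothing about the critical orbits or the boundary of the domain. It answers the problem of Fraser and Stuart for every rotation number of unbounded type, and so for almost every rotation number.

Part (b) contains the porosity theorems of McMullen and of Przytycki--Urba\'nski. It allows parabolic cycles, disconnected Julia sets, and non-recurrent critical orbits which accumulate on the rotation domains. It applies to the maps in Lim's zero area theorem and to those in the Main Theorem of \cite{WYZZ21}, for example to the cubic polynomials on the Zakeri curve \cite{Zak99} and to the matings of \cite{YZ01}. Some hypothesis on the critical orbits is needed, because a bounded type Siegel disk can coexist with a Cremer point.

The two parts together show that a quadratic polynomial with a cycle of Siegel disks has a porous Julia set exactly when the rotation number is of bounded type. The same holds for the maps $e^{2\pi\ii t}z^2(z-a)/(1-az)$, $a>3$, which have a Herman ring around the unit circle. We do not compute the value of $\dim_AJ(f)$ in (b), and (a) makes no claim about Hausdorff dimension.

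\medskip
One step in the proof of Part (b) has a parallel in the work of Wang, Yang, Zhang and Zhang \cite{WYZZ21}. They showed that pullbacks near a bounded type Siegel boundary can be controlled without puzzles: one follows the rotation until it meets a critical point, and uses the extra preimage of the disk attached there. This goes back to an observation of Petersen \cite[Lemma 1.11]{Pet96}. In \cite{WYZZ21} the extra preimage produces contraction. Here it produces holes in the Julia set at all scales, as follows.

\begin{mainlem}
Let $f$ be as in Part \textup{(b)}, and let $\gamma$ be a boundary component of a rotation domain of bounded type. There is $C>1$ with the following property. If $z\in J(f)$ and $r=\dist(z,\gamma)>0$ is small enough, then $z$ is joined to a point $z'$ by a path of length at most $Cr$ which stays at distance at least $r/C$ from $\gamma$, and the disk of radius $r/C$ about $z'$ lies in the Fatou set.
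\end{mainlem}

This is a version of McMullen's theorem on nearby critical points \cite[Theorem 3.2]{McM98} and of its extension in \cite{Lim23}. In those papers and in \cite{WYZZ21}, the rest of the postcritical set stays away from $\gamma$. We do not assume this.

\subsection{Sketch of the proofs}

In Section \ref{sec:degree} we bound the degree of the pullbacks of a small disk, provided that the recurrent critical orbits visit it a bounded number of times during the period considered. The argument is the induction in Ma\~n\'e's theorem \cite{Man93}, \cite{ST00}, with these visits added to the count. It takes the place of the half hyperbolic neighborhoods of \cite{WYZZ21}.

The Main Lemma is proved in Section \ref{sec:main-lemma}. For bounded type, an arc of $\gamma$ of angular length $u$ meets a critical point within $O(1/u)$ iterates. During this time each critical orbit visits an arc of comparable length only boundedly often. So the extra preimage of the rotation domain can be pulled back to the original arc with bounded distortion.

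Section \ref{sec:flat} treats unbounded type. The iterate $f^n$ has $O(n)$ critical values. An estimate of hyperbolic area shows that, at depth $y\ll1/n$ in the linearizing coordinate, most points of the rotation domain are far from all of them on their own scale. If $q\|q\theta\|$ is small, then the iterates of $f^{-q}$ near such a point approximate a flow of translations. If the Julia set is porous, this forces it to look like a straight line there, with a rotation domain on each side.

Section \ref{sec:proof} completes the proofs. For (b), we iterate a small disk until its size is comparable to its distance from the rotation domains and the attracting petals, and then pull back a nearby hole. For (a), the two-sided picture makes two rotation domains share a set of positive harmonic measure, which is impossible by Morera's theorem.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
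\item $J$ and $F$ are the Julia and Fatou sets of $f$, and $d=\deg f$.
\item $B(z,r)$ is an open Euclidean disk, and $tB$ is the disk concentric with $B$ and $t$ times as large. The unit disk is $\D$ and the upper half-plane is $\BH$.
\item $a\preccurlyeq b$ means that $a\leqslant Cb$ with $C$ independent of the points, scales and times under consideration. We write $a\asymp b$ if $a\preccurlyeq b\preccurlyeq a$.
\end{itemize}
We use freely Sullivan's theorem, the classification and finiteness of periodic Fatou components, and the Leau--Fatou flower theorem (see \cite{Mil06}).

\section{Pullbacks of bounded degree}\label{sec:degree}

In this section and the next, $f$ satisfies the hypothesis of Part (b).

\subsection{Traps and admissible disks}\label{subsec:traps}

Let $\Gamma$ be the union of the boundaries of all rotation domains of bounded type. It is compact and forward invariant.

The hypothesis passes to every iterate $f^p$. Indeed, let $c'\in J$ be a recurrent critical point of $f^p$. Some $c=f^j(c')$ is a recurrent critical point of $f$, so $c\in\Gamma$ and $c'\in\omega(c')=\omega(c)\subset\Gamma$. We may therefore assume that all periodic Fatou components are fixed.

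\begin{thm}[Zhang \cite{Zha11}]\label{thm:zhang}
Every boundary component of a fixed rotation domain of bounded type of a rational map is a quasicircle and contains a critical point.
\end{thm}

For Herman rings, this follows from the case of Siegel disks by Shishikura's surgery \cite{Shi87}; see \cite[\S1.1]{Lim23}. The linearizing map extends to each such curve $\gamma$. This gives a quasisymmetric homeomorphism
\begin{equation}\label{equ:xi}
\xi:\R/\Z\to\gamma \quad\text{with}\quad f(\xi(t))=\xi(t+\theta),
\end{equation}
where $\theta$ is of bounded type. Distinct curves are disjoint, since all orbits on them are dense. Each curve bounds only one rotation domain, since periodic points are dense in $J$.

Let $T$ be the union of the following closed forward invariant sets:
\begin{itemize}
\item a small disk about each attracting fixed point;
\item for each parabolic fixed point, written as $\zeta\mapsto\zeta+a\zeta^{\nu+1}+\cdots$ in a local coordinate, the closure of the petals $\{\re v\geqslant R\}$, where $v=-1/(\nu a\zeta^\nu)$ and $R$ is large;
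\item an invariant disk or annulus with analytic boundary inside each rotation domain.
\end{itemize}
Every orbit in an attracting or parabolic basin enters $T$. We place $\infty$ in the interior of $T$. Then $V:=\EC\setminus T$ is a bounded open subset of $\C$, and $f^{-1}(V)\subset V$.

Let $\Sigma$ be the union of $T$ and the closures of the rotation domains of bounded type, and put
\[
\rho(z):=\dist(z,\Sigma).
\]
The set $\Sigma$ is closed and forward invariant, and $\Sigma\cap J$ consists of $\Gamma$ and the parabolic points. A critical point in $\Sigma$ belongs to $T$ or to $\Gamma$. A critical point outside $\Sigma$ is not recurrent. Since $\Sigma$ is a finite union of closures of subdomains of $F$ bounded by quasicircles, we have:
\begin{equation}\label{equ:cork}
\begin{gathered}
\text{if $z\in J$, $0<s\leqslant1$ and $s\geqslant2\rho(z)$,}\\
\text{then $B(z,s)\cap F$ contains a disk of radius $\asymp s$.}
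\end{gathered}
\end{equation}

\begin{defi}[Admissible pairs]
Let $B$ be a disk and $M,n\geqslant0$. The pair $(B,n)$ is \emph{$M$-admissible} if $2B\subset V$ and there are at most $M$ pairs $(c,j)$ such that $c\in\Gamma$ is a critical point, $1\leqslant j\leqslant n$ and $f^j(c)\in2B$.
\end{defi}

If $2B\cap\Sigma=\emptyset$, then $(B,n)$ is $0$-admissible for every $n$. If $(B,n)$ is $M$-admissible, then so is $(B',n')$ whenever $2B'\subset2B$ and $n'\leqslant n$.

\subsection{The degree bound}

The first lemma is a standard form of Koebe's theorem for maps of bounded degree (compare \cite{CJY94}).

\begin{lem}\label{lem:distortion}
For every $D\geqslant1$ there is $\sigma=\sigma(D)\in(0,1)$ with the following property. Let $B$ be a disk of radius $r$, let $W'\subset\C$ be a bounded simply connected domain, and let $g:W'\to\frac32B$ be proper and holomorphic of degree at most $D$. Let $W$ be a component of $g^{-1}(B)$. Then for $w\in W$ and $0<s\leqslant r$, the disk $B(w,\sigma\frac sr\diam W)$ lies in $W'$ and is mapped into $B(g(w),s)$.
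\end{lem}

\begin{proof}
Let $\phi:\D\to W'$ be conformal with $\phi(0)=w$. After rescaling $\frac32B$ to $\D$, the map $g\circ\phi$ is a Blaschke product of degree at most $D$, with modulus less than $2/3$ on $\phi^{-1}(W)$. At each point of this connected set, some factor has modulus less than $(2/3)^{1/D}$. So the set is covered by $D$ hyperbolic disks whose radius depends only on $D$. By Koebe's theorem, $\diam W\leqslant C(D)\dist(w,\partial W')$. Now apply the Schwarz lemma on $B(w,\dist(w,\partial W'))$, where $|g-g(w)|<3r$.
\end{proof}

\begin{lem}\label{lem:collapse}
For every $\varepsilon>0$ there is $\delta'>0$ such that, if $Q$ is a disk of radius at least $\varepsilon$ and $f^n(Q)\subset V$, then $\diam f^n(Q)>\delta'$.
\end{lem}

\begin{proof}
All such disks lie in the bounded set $V$. If the lemma fails, we therefore find a single disk $Q$ and integers $n_k\to\infty$ with $f^{n_k}(Q)\subset V$ and $\diam f^{n_k}(Q)\to0$. If $Q$ meets $J$, then $f^n(Q)\supset J$ for large $n$. If $Q$ lies in an attracting or parabolic basin, then its center eventually stays in $T$. If $Q$ is eventually mapped into a rotation domain, then all limits of iterates on $Q$ are nonconstant. Each case is a contradiction.
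\end{proof}

\begin{prop}\label{prop:degree}
For every $M\geqslant0$ there are $D\geqslant1$ and $\delta>0$ such that the following holds. If $(B,n)$ is $M$-admissible and $B$ has radius at most $\delta$, then every component $W'$ of $f^{-n}(\frac32B)$ is bounded and simply connected, and $f^n:W'\to\frac32B$ has degree at most $D$.
\end{prop}

\begin{proof}
Put $D=d^{M+2d-2}$. Choose $\eta>0$ smaller than the distance between any two critical values, and such that
\begin{equation}\label{equ:eta}
|f^j(c)-c|>\eta\quad\text{for all critical points $c\notin\Sigma$ and all $j\geqslant1$.}
\end{equation}
There is an absolute constant $N$ such that, for any disk $B$ of radius $r$, the disk $\frac32B$ is covered by $N$ disks $B'$ of radius $r/4$ centered in $\frac32B$. These satisfy $2B'\subset2B$. Put $\varepsilon=\eta/(ND)$. Let $\delta'$ be given by Lemma \ref{lem:collapse} for the radius $\sigma(D)\varepsilon$, and put $\delta=\frac13\min\{\varepsilon,\delta'\}$.

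We prove the proposition by induction on $n$, for all admissible disks of radius at most $\delta$ at once, together with the assertion
\begin{equation}\label{equ:small}
\text{every component of $f^{-n}(B)$ has diameter at most $\varepsilon$.}
\end{equation}
The case $n=0$ is clear. Let $n\geqslant1$ and write $W_i'=f^{n-i}(W')\subset V$.

For $i<n$, the domain $W_i'$ is simply connected and $f^i$ has degree at most $D$ on it. Hence the preimage in $W_i'$ of each convex set $B'\cap\frac32B$ has at most $D$ components. By \eqref{equ:small} for $(B',i)$, each has diameter at most $\varepsilon$. Since $W_i'$ is connected,
\[
\diam W_i'\leqslant ND\varepsilon=\eta\qquad(0\leqslant i<n).
\]
In particular $W_{n-1}'$ contains at most one critical value, so $W'$ is simply connected.

Next we count the indices $1\leqslant i\leqslant n$ for which $W_i'$ contains a critical point. Critical points in $T$ do not occur. Those in $\Gamma$ account for at most $M$ indices, by admissibility. A critical point $c\notin\Sigma$ accounts for at most one: if $c\in W_i'\cap W_j'$ with $i<j$, then $c$ and $f^{j-i}(c)$ both lie in $W_i'$, contrary to \eqref{equ:eta}. At all other indices $f:W_i'\to W_{i-1}'$ is conformal. So $f^n$ has degree at most $D$ on $W'$.

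Finally, let $W\subset W'$ be a component of $f^{-n}(B)$. By Lemma \ref{lem:distortion}, $W'$ contains a disk of radius $\sigma(D)\diam W$. Its image under $f^n$ lies in $V$ and has diameter at most $3\delta\leqslant\delta'$. Lemma \ref{lem:collapse} gives $\diam W\leqslant\varepsilon$, which completes the induction.
\end{proof}

Consequently Lemma \ref{lem:distortion} applies to $g=f^n$ over every small $M$-admissible disk, with a constant independent of the disk and of $n$.

\section{Proof of the Main Lemma}\label{sec:main-lemma}

Let $\Delta$ be the rotation domain bounded by $\gamma$, and let $\xi$ and $\theta$ be as in \eqref{equ:xi}. For small $u>0$ put
\[
\ell(t,u)=|\xi(t+u)-\xi(t)|,\qquad I(t,u)=\xi([t-u,t+u]).
\]
By quasisymmetry there is $A>1$ such that
\begin{equation}\label{equ:qs1}
I(t,u/A)\subset B(\xi(t),\ell(t,u)),\qquad \gamma\cap B(\xi(t),2\ell(t,u))\subset I(t,Au).
\end{equation}
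Also, for each fixed $\lambda>0$,
\begin{equation}\label{equ:qs2}
\diam I(t',\lambda u)\asymp\ell(t,u)\quad\text{whenever }\|t'-t\|\leqslant u.
\end{equation}
Since $\theta$ is of bounded type, there is $b>1$ such that $\|k\theta\|\geqslant1/(bk)$ for all $k\geqslant1$, and such that $\{n\theta:0\leqslant n\leqslant b/u\}$ is $u$-dense in $\R/\Z$ for all small $u$.

\begin{proof}[Proof of the Main Lemma]
Let $\xi(t_0)$ be a point of $\gamma$ nearest to $z$, and let $u>0$ be least with $\ell(t_0,u)=r$. Then $u\to0$ uniformly as $r\to0$. Fix a critical point $c=\xi(t_c)$ on $\gamma$.

\medskip
\emph{Step 1. Following the rotation to the critical point.}
Choose $0\leqslant n\leqslant b/u$ so that $t_1=t_c-n\theta$ satisfies $\|t_1-t_0\|\leqslant u$. The point $x=\xi(t_1)$ satisfies $f^n(x)=c$ and $|x-z|\preccurlyeq r$. Put
\[
s=\ell(t_c,u),\qquad B=B(c,s).
\]
For small $r$, the disk $2B$ misses $T$ and the other curves of $\Gamma$. The first $n$ points of any orbit on $\gamma$ have parameters at least $u/b^2$ apart. By \eqref{equ:qs1}, at most $2Ab^2+1$ of them lie in $2B$. So $(B,n)$ is $M$-admissible with $M$ independent of $z$, and Proposition \ref{prop:degree} applies when $r$ is small.

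Let $W\subset W'$ be the components of $f^{-n}(B)$ and $f^{-n}(\frac32B)$ containing $x$. By \eqref{equ:qs1}, $W$ contains $I(t_1,u/A)$, while $W'$ does not contain $\xi(t_1+2Au)$. By \eqref{equ:qs2}, the first fact gives $\diam W\succcurlyeq r$ and the second gives $\dist(x,\partial W')\preccurlyeq r$. Lemma \ref{lem:distortion} now yields
\begin{equation}\label{equ:W}
\diam W\asymp r.
\end{equation}

\medskip
\emph{Step 2. The extra preimage.}
Near $c$ we have $f=f(c)+\chi^k$, where $k\geqslant2$, $\chi$ is univalent and $\chi(c)=0$. Since $\gamma$ is a quasicircle, $\Delta$ contains a disk $Q_0$ of radius $\asymp s^k$, so close to $f(c)$ that its $k$ preimages near $c$ lie in $B$. Each preimage contains a disk of radius $\asymp s$. A preimage which meets $\Delta$ is contained in $\Delta$, and $f$ is injective on $\Delta$, so at most one of them meets $\Delta$. Hence $B$ contains a disk $Q$ of radius $\asymp s$ which lies in a non-periodic Fatou component.

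Choose $z'\in W$ such that $f^n(z')$ is the center of $Q$. By Lemma \ref{lem:distortion} and \eqref{equ:W}, a disk of radius $\asymp r$ about $z'$ is mapped into $Q$. This disk also lies in a non-periodic Fatou component. Therefore
\[
z'\notin\Delta,\qquad\dist(z',\gamma)\asymp r,\qquad|z'-z|\preccurlyeq r.
\]

\medskip
\emph{Step 3. The path.}
The points $z$ and $z'$ are close to $\gamma$ and do not lie in $\overline\Delta$. So both belong to the component of $\EC\setminus\gamma$ disjoint from $\Delta$. This component is a quasidisk, hence a uniform domain \cite{GH12}. Thus $z$ and $z'$ are joined in it by a path of length $\preccurlyeq r$ whose distance from $\gamma$ is $\succcurlyeq r$.
\end{proof}

\begin{cor}\label{cor:path}
There is $C_1>1$ such that every $z\in J\setminus\Sigma$ is joined to a point $z'$ by a path of length at most $C_1\rho(z)$ along which $\rho\geqslant\rho(z)/C_1$, and such that $B(z',\rho(z)/C_1)\subset F$.
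\end{cor}

\begin{proof}
If $z$ is close to a curve $\gamma\subset\Gamma$, this is the Main Lemma, because $\rho=\dist(\cdot,\gamma)$ near $\gamma$ on the side opposite to the rotation domain.

Suppose $z$ is close to a parabolic point, and use the coordinates $\zeta$ and $v$ of Section \ref{subsec:traps}. For large $|v|$, the region $|\arg v|<2\pi/3$ lies in $F$, and $\Sigma$ lies in the region $|\arg v|<\pi/2$. Move from $z$ along a circle $|\zeta|=\mathrm{const}$ until $|\arg v|=7\pi/12$ for the first time. This path has the required properties.

For all remaining $z$, the number $\rho(z)$ lies between two positive constants. Since $J$ is compact and nowhere dense, $B(z,\rho(z)/2)\cap F$ contains a disk of definite radius, and we take a straight path to its center.
\end{proof}

\section{Flat limits near rotation domains of unbounded type}\label{sec:flat}

In this section $f$ is any rational map with a rotation domain of unbounded type. After passing to an iterate, all periodic Fatou components are fixed, and some rotation number is still of unbounded type. We place $\infty$ in a rotation domain. Its orbit is then relatively compact in $F$, so inverse branches of iterates on small disks near $J$ omit $\infty$.

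\subsection{Collars}

A Siegel disk has one end and a Herman ring has two. Number the ends of all rotation domains by $e=1,\dots,E$. For a small $h\in(0,\frac12)$, the linearizing maps give bounded univalent maps
\[
\psi_e:\{w\in\C/\Z:0<\im w<h\}\to F,\qquad f(\psi_e(w))=\psi_e(w+\theta_e),
\]
such that $\psi_e(w)$ tends to the end $e$ as $\im w\to0$. Their images, the \emph{collars}, are pairwise disjoint and contain all points of rotation domains which are close enough to $J$. For small $\im w$,
\begin{equation}\label{equ:koebe}
\dist(\psi_e(w),J)\asymp\im w\cdot|\psi_e'(w)|.
\end{equation}
The lower bound is Koebe's theorem. The upper bound is the Schwarz lemma for a lift of $\psi_e^{-1}$ on the largest disk in $F$ about $\psi_e(w)$.

For real $t$, write $\psi_e(t)=\lim_{y\to0}\psi_e(t+\ii y)\in J$ when the limit exists. By the theorems of Fatou and of Riesz--Privalov, it exists for almost every $t$ and takes each value only on a null set \cite{Pom92}.

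\begin{lem}\label{lem:share}
Let $e\neq e'$. There is no set $\Lambda\subset\R/\Z$ of positive measure such that, for every $t\in\Lambda$, we have $\psi_e(t)=\psi_{e'}(t')$ for some $t'$.
\end{lem}

\begin{proof}
Suppose $\Lambda$ exists. Each pair $(t,t')$ with $\psi_e(t)=\psi_{e'}(t')$ gives an arc
\[
\psi_e\big(t+\ii[0,h/2]\big)\cup\psi_{e'}\big(t'+\ii[0,h/2]\big)
\]
crossing the annulus between the Jordan curves $\psi_e(\{\im w=h/2\})$ and $\psi_{e'}(\{\im w=h/2\})$. Arcs through distinct points of $J$ are disjoint. When both curves are oriented by increasing $\re w$, the annulus lies to the right of both. So for any family of such disjoint arcs, the numbers $t$ have the same cyclic order as the numbers $-t'$.

Choose a pair $(t_0,t_0')$ for which $\psi_e(t_0)$ is not preperiodic. The pairs $(t_0+k\theta_e,t_0'+k\theta_{e'})$, $k\geqslant0$, give disjoint arcs, so $\theta_{e'}=-\theta_e$ in $\R/\Z$. For almost every $t\in\Lambda$, the point $\psi_e(t)$ is not in the orbit of $\psi_e(t_0)$. Comparing its arc with this dense family gives $t'=a-t$, where $a=t_0+t_0'$.

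Thus $\psi_e(t)=\psi_{e'}(a-t)$ on a set of positive measure. The identity is preserved by $t\mapsto t+\theta_e$, so it holds almost everywhere. Define $\Psi(w)=\psi_e(w)$ for $0<\im w<h$ and $\Psi(w)=\psi_{e'}(a-w)$ for $-h<\im w<0$. By bounded convergence and Morera's theorem, $\Psi$ extends holomorphically to $|\im w|<h$, and $f(\Psi(w))=\Psi(w+\theta_e)$ there. Its image is bounded, open and forward invariant, so it lies in $F$. But it contains $\psi_e(t_0)\in J$, a contradiction.
\end{proof}

\subsection{Counting critical values}

Let $\psi$ be one of the maps $\psi_e$. For a large integer $m$ and $j\in\Z/m\Z$, put
\begin{equation}\label{equ:grid}
y=1/m,\qquad w_j=(j+\ii)y,\qquad z_j=\psi(w_j),\qquad s_j=y|\psi'(w_j)|.
\end{equation}
By \eqref{equ:koebe}, $\max_js_j\to0$ as $m\to\infty$.

\begin{lem}\label{lem:count}
For every $A\geqslant1$ and $\tau>0$ there is $\vartheta>0$ such that the following holds for large $m$. If $X\subset\C$ has at most $\vartheta m$ points, then $B(z_j,As_j)$ meets $X$ for at most $\tau m$ indices $j$.
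\end{lem}

\begin{proof}
The disks $Q_j=B(z_j,s_j/8)\subset\psi(B(w_j,y/2))$ are pairwise disjoint. Fix a large integer $L$ and let $m\gg L$. If $|j-k|\leqslant L$, then $w_j$ and $w_k$ are joined by a chain of $O(\log L)$ disks of the form $B(w,\frac12\im w)$. By Koebe's theorem, there is an absolute constant $C_0$ with
\begin{equation}\label{equ:poly}
L^{-C_0}\leqslant s_k/s_j\leqslant L^{C_0},\qquad|z_k-z_j|\leqslant L^{C_0}s_j.
\end{equation}

Call $j$ \emph{marked} if $B(z_j,As_j)$ meets $X$, and choose a point $x_j$ of the intersection. Divide the indices into blocks of $L$ consecutive ones, with fewer than $L$ left over. Call a block \emph{crowded} if it has at least $\tau L/2$ marked indices.

Let $j$ be a marked index in a crowded block. We claim that, if $L=L(A,\tau)$ is large, some marked $k$ in this block satisfies $|x_k-x_j|\geqslant L^{-C_0}s_j$. Otherwise $Q_k\subset B(x_j,(A+3)s_k)$ for every marked $k$ in the block. By comparing areas, only $O(A^2)$ of these indices can have $s_k$ in a given dyadic interval. By \eqref{equ:poly}, only $O(\log L)$ dyadic intervals occur. So $\tau L=O(A^2\log L)$, which fails for large $L$.

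For this $k$ we have $|x_k-x_j|\asymp s_j$ and $Q_j\subset B(x_j,(A+1)s_j)$, with constants depending only on $A$ and $L$. The hyperbolic metric of $\C\setminus X$ dominates that of $\C\setminus\{x_j,x_k\}$. Hence $Q_j\setminus X$ has hyperbolic area at least $a=a(A,L)>0$ in $\C\setminus X$. The total hyperbolic area of $\C\setminus X$ is $2\pi(\#X-1)$, so there are at most $2\pi\vartheta m/a$ crowded blocks. The number of marked indices is therefore at most
\[
\tau m/2+L+2\pi L\vartheta m/a.
\]
This is at most $\tau m$ if $\vartheta$ is small and $m$ is large.
\end{proof}

\subsection{Good indices and their limits}\label{subsec:good}

Let $\beta_e=\beta_e(q)\in(-\frac12,\frac12]$ be congruent to $q\theta_e$ modulo $1$. After renumbering the ends, there is a sequence of integers $q\to\infty$ along which
\begin{equation}\label{equ:min}
|\beta_1|=\min_e|\beta_e|\quad\text{and}\quad\eta:=q|\beta_1|\to0.
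\end{equation}
We may assume that $\beta_1$ has a constant sign $\varsigma\in\{\pm1\}$. From now on, limits are taken along this sequence or its subsequences, and the dependence on $q$ is often omitted. Put
\[
m=\lceil\eta^{1/4}/|\beta_1|\rceil,\qquad K=\lceil\eta^{-1/2}\rceil,\qquad\varepsilon=m|\beta_1|.
\]
Then
\begin{equation}\label{equ:scales}
\varepsilon\to0,\qquad K\varepsilon\to\infty,\qquad Kq/m\to0.
\end{equation}
We use the notation \eqref{equ:grid} with $\psi=\psi_1$.

The map $f^{Kq}$ has at most $(2d-2)Kq=o(m)$ critical values. By Lemma \ref{lem:count}, we can choose $A=A(q)\to\infty$ so slowly that $A\max_js_j\to0$ and that $B(z_j,As_j)$ contains none of them for all but $o(m)$ indices $j$.

Put $\tau=1/(24E)$. By Egorov's theorem, there are compact sets $\Lambda_e\subset\R/\Z$ of measure greater than $1-\tau$ on which $\psi_e(t+\ii y)\to\psi_e(t)$ uniformly as $y\to0$. We may assume that $\psi_1(\Lambda_1)$ contains no parabolic point.

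\begin{defi}[Good indices]
An index $j$ is \emph{good} if $B(z_j,As_j)$ contains no critical value of $f^{Kq}$, and the interval $I_j=[(j-\frac12)y,(j+\frac12)y]$ meets $\Lambda_1$.
\end{defi}

For large $q$, at least $m/2$ indices are good. For each good $j$ choose $t_j\in I_j\cap\Lambda_1$. Koebe's theorem gives $|z_j-\psi_1(t_j+\ii y)|\preccurlyeq s_j$, so
\begin{equation}\label{equ:zj}
|z_j-\psi_1(t_j)|\to0\quad\text{uniformly over good $j$.}
\end{equation}
In particular, these points $z_j$ stay a definite distance from all attracting and parabolic fixed points. Define the rescaling
\[
\alpha_j(z)=\ii+\frac{z-z_j}{y\psi_1'(w_j)}.
\]

\begin{prop}\label{prop:flat}
Suppose $J$ is porous, and choose a good index $j=j(q)$ for each $q$. After passing to a subsequence, there are an end $e\neq1$, points $t^*\in\R/\Z$ and numbers $y^*\to0$ such that $\alpha_j(\psi_e(t^*+\ii y^*))=-\ii$ and the following hold:
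\begin{enumerate}
\item[(i)] $\alpha_j(\psi_1(jy+yw))\to w$ and $\alpha_j(\psi_e(t^*+y^*w))\to-w$, locally uniformly on $\BH$;
\item[(ii)] $\alpha_j(J)\to\R$ in the local Hausdorff topology;
\item[(iii)] $y^*=(1+o(1))\,y|\beta_e/\beta_1|$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\alpha=\alpha_j$. We pass to subsequences freely.

\medskip
\emph{Step 1. A flow of translations.}
The maps $\varphi_q(w)=\alpha(\psi_1(jy+yw))$ satisfy $\varphi_q(\ii)=\ii$ and $\varphi_q'(\ii)=1$, and are univalent on domains exhausting $\BH$. So they converge to a univalent map $\varphi:\BH\to\C$.

For $0\leqslant k\leqslant K$, there is a univalent branch $g_k:B(z_j,As_j)\to\C$ of $f^{-kq}$ with $g_k(z_j)=\psi_1(w_j-k\beta_1)$. The map $G_k=\alpha\circ g_k\circ\alpha^{-1}$ is univalent on $B(\ii,A)$, and
\[
G_k(\varphi_q(w))=\varphi_q(w-\varsigma k\varepsilon)\quad\text{for $w$ near $\ii$.}
\]
Let $t\geqslant0$, and let $k=k(q)\leqslant K$ satisfy $k\varepsilon\to t$. Such $k$ exist by \eqref{equ:scales}. Then $G_k(\ii)$ converges, and $G_k'(\ii)$ converges to a nonzero number. Since $A\to\infty$, every limit of $G_k$ is univalent on $\C$, hence affine.

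Thus $\varphi(w-\varsigma t)$ is an affine function of $\varphi(w)$ for every $t\geqslant0$. It follows that $\varphi''/\varphi'$ is constant. If the constant were nonzero, $\varphi$ would be periodic, and so not injective on $\BH$. Hence $\varphi(w)=w$, and
\begin{equation}\label{equ:flow}
G_k(z)\to z-\varsigma t\quad\text{locally uniformly on $\C$, whenever $k\varepsilon\to t$.}
\end{equation}

We may assume that $\alpha(J)$ converges to a closed set $X$. By \eqref{equ:koebe}, $X$ is nonempty, disjoint from $\BH$, and contains $\R$. The maps $G_k$ and their inverses preserve $\alpha(J)$, so $X$ is a union of horizontal lines. Since $J$ is porous, $X$ is nowhere dense.

\medskip
\emph{Step 2. The gaps of $X$ come from rotation domains.}
Let $S$ be a component of $\C\setminus X$ and let $p\in S$. For large $q$, any given compact connected subset of $S$ containing $p$ lies in $\alpha(U)$, where $U$ is the Fatou component containing $p_q=\alpha^{-1}(p)$. Put $p_q'=g_1(p_q)$. As $G_1\to\mathrm{id}$, the point $p_q'$ lies in $U$ and
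\begin{equation}\label{equ:near-id}
\dist_U(p_q',f^q(p_q'))\to0,
\end{equation}
where $\dist_U$ is the hyperbolic distance. So $U$ is periodic, hence fixed, and we may assume it is independent of $q$.

Suppose $U$ is an attracting or parabolic component, with fixed point $a$. Choose a closed disk $N$ about $a$ so small that $p_q'\notin N$ for all large $q$, and that every point of $N\setminus\{a\}$ whose orbit stays in $N$ belongs to the basin of $a$. Let $\zeta_q$ be the last point outside $N$ in the orbit of $p_q'$. By \eqref{equ:near-id} and the Schwarz--Pick lemma, $\dist_U(\zeta_q,f^q(\zeta_q))\to0$, so the spherical distance between these points tends to zero as well.

Since $\zeta_q\notin N$ and $f^q(\zeta_q)\in N$, we may assume that both tend to a point $\zeta\in\partial N$. The orbit of $\zeta$ stays in $N$, so $\zeta$ lies in the basin of $a$. Then $f^q\to a$ uniformly near $\zeta$, which gives $\zeta=a$. This is a contradiction, so $U$ is a rotation domain.

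\medskip
\emph{Step 3. Every gap is a half-plane.}
Since $p_q$ approaches $J$, we have $p_q=\psi_e(t^*+\ii y^*)$ with $y^*\to0$ and with $e$ independent of $q$. By \eqref{equ:koebe}, the maps $\omega_q(w)=\alpha(\psi_e(t^*+y^*w))$ converge to a univalent map $\omega:\BH\to S$ with $\omega(\ii)=p$ and
\begin{equation}\label{equ:omega}
\dist(\omega(w),X)\preccurlyeq\im w\cdot|\omega'(w)|.
\end{equation}
Choose $t_0>0$ so that the segment $[p-t_0,p+t_0]$ lies in $\omega(B(\ii,\frac12))$. Let $k\varepsilon\leqslant t_0$. By \eqref{equ:flow}, $g_k$ maps points near $p_q$ into $U$, where $f$ is injective. Therefore
\begin{equation}\label{equ:conj}
G_k(\omega_q(w))=\omega_q(w-k\beta_e/y^*)\quad\text{for $w$ near $\ii$.}
\end{equation}
Also $G_k(p)\in\omega_q(B(\ii,\frac12))$ for large $q$. The map $\omega_q$ is injective modulo its period $1/y^*\to\infty$, and $|\beta_e|\leqslant\frac12$. So induction on $k$ shows that $|k\beta_e/y^*|<\frac12$ for all these $k$. Consequently the numbers
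\[
\lambda_q=\frac{\beta_e/y^*}{\beta_1/y}
\]
are bounded, and we may assume that $\lambda_q\to\lambda\in\R$. Passing to the limit in \eqref{equ:conj} gives $\omega(w-\lambda\varsigma t)=\omega(w)-\varsigma t$ for small $t\geqslant0$. Hence $\lambda\neq0$ and
\[
\omega(w)=p+(w-\ii)/\lambda.
\]
By \eqref{equ:omega}, the boundary line of the half-plane $\omega(\BH)$ lies in $X$. So $S=\omega(\BH)$.

\medskip
\emph{Step 4. Conclusion.}
If $X$ contained two horizontal lines, then, being nowhere dense, it would have a complementary strip between them. Step 3 excludes this, so $X=\R$. Now take $p=-\ii$. Then $\omega$ maps $\BH$ onto the lower half-plane, which forces $\lambda=-1$ and $\omega(w)=-w$. This proves (i)--(iii). Finally, $\lambda<0$ gives $\beta_e/\beta_1<0$, so $e\neq1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Bounded type}

We return to the setting of Section \ref{sec:degree}. We need an elementary property of the single map $f$. There are $c_0,\delta_1\in(0,1)$ such that, for $z\in J$ and $0<s\leqslant\delta_1$,
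\begin{equation}\label{equ:one-step}
s^*:=\sup_{B(z,s)}|f-f(z)|\leqslant1\quad\text{and}\quad f\big(B(z,s/2)\big)\supset B(f(z),c_0s^*).
\end{equation}
Indeed, the functions $\zeta\mapsto(f(z+s\zeta)-f(z))/s^*$ on $\D$ form a normal family. No limit is constant, because by Taylor's formula each limit with $s\to0$ is a polynomial of degree at most $d$ which vanishes at $0$ and has supremum norm one. So \eqref{equ:one-step} follows from Hurwitz's theorem.

\begin{proof}[Proof of Part \textup{(b)}]
Let $D$ and $\delta$ be given by Proposition \ref{prop:degree} for $M=0$, and let $\sigma=\sigma(D)$. Fix $0<\kappa\leqslant1/(4C_1)$ such that $\kappa\rho\leqslant\min\{\delta,\delta_1\}$ on $J$.

Let $x$ be a repelling periodic point and let $0<r\leqslant1$. Such points are dense in $J$, so it suffices to find a disk in $F$ of radius $\succcurlyeq r$ within distance $\preccurlyeq r$ of $x$, with constants independent of $x$ and $r$. The points $x_n=f^n(x)$ lie outside $\Sigma$. Put
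\[
r_n=\kappa\rho(x_n),\qquad s_n=\sup_{B(x,r)}|f^n-x_n|,
\]
and let $n\geqslant0$ be least with $s_n\geqslant r_n$. It exists because $x$ is repelling.

\medskip
\textbf{Case 1}: $s_n\leqslant2\rho(x_n)/c_0$.
Let $W_0$ be the component of $f^{-n}(B(x_n,r_n))$ containing $x$. Since $s_n\asymp r_n$, the Schwarz lemma gives $\diam W_0\succcurlyeq r$. By Lemma \ref{lem:distortion}, $f^n$ maps $B(x,\frac\sigma2\diam W_0)$ into $B(x_n,r_n/2)$. This disk cannot contain $B(x,r)$, so $\diam W_0\asymp r$.

On the path given by Corollary \ref{cor:path} for $x_n$, choose points $y_0=x_n,y_1,\dots,y_l=z'$ with $|y_{i+1}-y_i|\leqslant r_n/2$ and $l\leqslant2C_1/\kappa+1$. The disks $B_i=B(y_i,r_n)$ satisfy $2B_i\cap\Sigma=\emptyset$, and $B_l\subset F$. Inductively choose $w_{i+1}\in W_i$ with $f^n(w_{i+1})=y_{i+1}$, and let $W_{i+1}$ be the component of $f^{-n}(B_{i+1})$ containing $w_{i+1}$.

The component of $f^{-n}(B(y_{i+1},r_n/2))$ containing $w_{i+1}$ lies in $W_i\cap W_{i+1}$. By Lemma \ref{lem:distortion}, its diameter is at least $\sigma\diam W_i$ and at least $\sigma\diam W_{i+1}$. Hence all the $W_i$ have diameter $\asymp r$, and $|w_l-x|\preccurlyeq r$. The disk $B(w_l,\sigma\diam W_l)$ is mapped into $B_l$, so it lies in $F$.

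\medskip
\textbf{Case 2}: $s_n>2\rho(x_n)/c_0$.
If $n=0$, then $r>2\rho(x)$ and \eqref{equ:cork} applies. Suppose $n\geqslant1$, and put
\[
s=s_{n-1}<r_{n-1},\qquad B=B(x_{n-1},s),\qquad s^*=\sup_B|f-x_n|\geqslant s_n.
\]
Then $c_0s^*>2\rho(x_n)$. By \eqref{equ:cork}, $B(x_n,c_0s^*)\cap F$ contains a disk $Q$ of radius $\asymp s^*$. By \eqref{equ:one-step}, its center is $f(z)$ for some $z\in\frac12B$. The Schwarz lemma on $B(z,s/2)$ shows that $f$ maps a disk of radius $\asymp s$ about $z$ into $Q$. So this disk lies in $F$.

The component $W$ of $f^{-(n-1)}(B)$ containing $x$ contains $B(x,r)$. As in Case 1, $\diam W\leqslant2r/\sigma$. Apply Lemma \ref{lem:distortion} at a preimage of $z$ in $W$. It gives a disk in $F$ of radius $\asymp r$ within distance $\preccurlyeq r$ of $x$.
\end{proof}

\subsection{Unbounded type}

\begin{proof}[Proof of Part \textup{(a)}]
We use the notation of Section \ref{sec:flat}, and suppose that $J$ is porous. Proposition \ref{prop:flat} applies to every subsequence and to every choice of good indices. So its conclusions hold uniformly over good $j$ as $q\to\infty$, with an end $e(j)\neq1$ that may depend on $j$. Write
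\[
z_j^*=\alpha_j^{-1}(-\ii)=\psi_{e(j)}(t_j^*+\ii y_j^*).
\]
Along a subsequence, there is a fixed $e\neq1$ such that the set $\mathcal G$ of good indices with $e(j)=e$ has at least $m/(2E)$ elements. Put $\widehat y=y|\beta_e/\beta_1|$. Then $\widehat y\geqslant y$ by \eqref{equ:min}. Also $y_j^*=(1+o(1))\widehat y$ for $j\in\mathcal G$, and $\widehat y\to0$.

We claim that for large $q$ each of the intervals
\[
I_j^*=[t_j^*-\widehat y,\,t_j^*+\widehat y],\qquad j\in\mathcal G,
\]
meets at most eleven of them. Suppose $I_j^*$ meets $I_k^*$. By Proposition \ref{prop:flat}(i), $\alpha_j(z_k^*)$ is within $o(1)$ of $[-2,2]-\ii$. By (ii), applied to both $j$ and $k$, the number $\dist(z_k^*,J)$ is asymptotic to both $s_j$ and $s_k$. So $s_k/s_j\to1$.

Now $|z_k-z_k^*|=2s_k$ and $\dist(z_k,J)=(1+o(1))s_k$. Hence $\alpha_j(z_k)$ is within $o(1)$ of $[-4,4]+\ii$ or of $[-4,4]-\ii$. In the second case $z_k$ would lie in the collar of $e$, whereas it lies in the collar of $1$. In the first case, (i) and the injectivity of $\psi_1$ give $|k-j|\leqslant5$ modulo $m$. This proves the claim.

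The complement of $\Lambda_e$ has measure less than $\tau$. By the claim, at most
\[
\frac{11\tau}{2\widehat y}\leqslant6\tau m=\frac m{4E}
\]
of the intervals $I_j^*$ miss $\Lambda_e$. So there is $\mathcal G'\subset\mathcal G$ with at least $m/(4E)$ elements such that each $I_j^*$, $j\in\mathcal G'$, contains a point $t_j'\in\Lambda_e$. As in \eqref{equ:zj}, we have $|z_j^*-\psi_e(t_j')|\to0$. Since $|z_j-z_j^*|=2s_j\to0$, it follows that
\begin{equation}\label{equ:touch}
|\psi_1(t_j)-\psi_e(t_j')|\to0\quad\text{uniformly over $j\in\mathcal G'$.}
\end{equation}

The boundary functions $\psi_1$ and $\psi_e$ are continuous on $\Lambda_1$ and $\Lambda_e$ respectively. Hence
\[
\Lambda=\{t\in\Lambda_1:\psi_1(t)\in\psi_e(\Lambda_e)\}
\]
is compact. By \eqref{equ:touch} and compactness, any open set containing $\Lambda$ contains all the intervals $I_j$, $j\in\mathcal G'$, once $q$ is large. Their union has measure at least $1/(4E)$. So $\Lambda$ has measure at least $1/(4E)$, which contradicts Lemma \ref{lem:share}. Therefore $J$ is not porous.
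\end{proof}

The statements about dimension follow from \cite[Theorem 5.2]{Luu98}. The last assertion of the Main Theorem is the combination of (a) and (b).

\end{document}
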